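\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rs}{{\restriction}}
\newcommand{\IBP}{\textup{(IBP)}}
\newcommand{\SBP}{\textup{(SBP)}}
\newcommand{\MBP}{\textup{(MBP)}}
\newcommand{\JEP}{\textup{(JEP)}}
\newcommand{\DAP}[1]{\textup{($#1$-DAP)}}

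\begin{document}

\title[Absolute homogeneity]{Absolute homogeneity: intrinsic axioms, embeddings and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niemiec proved that absolutely homogeneous objects correspond to certain classes of finite objects, called skeletons. We strengthen his theorem in three directions. First, skeletons in any cardinal category are characterised by axioms involving only finite objects, with an optimal bound on the amalgamation required. Second, for relational structures amalgamation can be dropped at the cost of enlarging the class: every class satisfying the boundedness axiom lies in a skeleton. New ternary relations suffice for this, and binary ones do not. Third, the size of an absolutely homogeneous graph with edge-coloring is computed from its skeleton. It follows that a statement on intermediate sizes, whose provability Niemiec asked about, is equivalent to GCH. We also construct, in ZFC, an absolutely homogeneous structure with at most $\m$ finite substructures (up to isomorphism) and more than $2^{\m}$ points, which is impossible for graphs. These results answer four of Niemiec's problems.
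\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A structure is absolutely homogeneous if all isomorphisms between its substructures, finite or not, extend to automorphisms. Niemiec \cite{nie} discovered that such a structure is determined by its \emph{skeleton}, the class of its finite substructures. His main theorem says which classes are skeletons. In its most general form, for what he calls cardinal categories, it has two essential conditions: the objects assembled from the class must have bounded size, and they must amalgamate. Both conditions concern infinite objects of unrestricted size. For graphs with edge-coloring he reduced the first to a bound on monochromatic sets and the second to amalgamation in a single cardinality. He asked for such reductions in general (problems (Prb8) and (Prb10) in \cite{nie}), and singled out the first as the principal shortcoming of his theorem. Moreover, his theorem produces the object by Zorn's lemma and does not tell how large it is. This is the subject of his problems (Prb2) and (Prb3).

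Related classification results have been obtained for isosceles-free spaces by Bargetz, Barto\v{s}, Kubi\'{s} and Luggin \cite{bbkl}, and recently for length spaces by Lebedeva and Petrunin \cite{l-p}. In model theory, homogeneous models were studied through their finite diagrams by Shelah \cite{sh1}, and absolutely homogeneous ones by Kudaibergenov \cite{ku1,ku2}, who found a sharp bound for their size in the weakly o-minimal case. As far as we know, the four problems above have not been treated.

Our first result, Theorem~\ref{thm:main}, characterises skeletons in every cardinal category by properties of the finite objects and the arrows between them. It also attaches to a class with $\m$ arrows an explicit cardinal below $\beth_{\m^+}$ at which it is enough to test amalgamation. No single cardinal below $\beth_{\m^+}$ works for all classes (Proposition~\ref{pro:optimal}). This solves (Prb8) and gives a negative answer to (Prb10). The tools in this part are borrowed. Lemma~\ref{lem:bounded} adapts Morley's method \cite{mor} to cardinal categories, which are not assumed to be accessible; for finitely accessible categories the corresponding result is due to Makkai and Par\'{e} \cite[3.4.1]{m-p} (see also Rosick\'{y} \cite[Theorem~3.1]{ros}). Optimality rests on the coloring classes of Baldwin, Kolesnikov and Shelah \cite{bks} and of Kolesnikov and Lambie-Hanson \cite{k-l}.

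Our second result, Theorem~\ref{thm:embed}, removes amalgamation altogether. A class of finite relational structures is contained in a skeleton (in a larger signature) exactly when it satisfies the boundedness axiom. In particular, every graph with edge-coloring without monochromatic triangles sits inside an absolutely homogeneous structure. Only ternary relations have to be added. They cannot be avoided, because absolutely homogeneous graphs obey a further restriction that has nothing to do with monochromatic sets (Proposition~\ref{pro:half}).

The remaining results concern size. Theorem~\ref{thm:words} identifies the vertices of an absolutely homogeneous graph with certain transfinite words read off from its skeleton. This solves (Prb3) and leads to a negative answer to (Prb2) (Theorem~\ref{thm:gch}). A graph with $\m$ colors has at most $2^{\m}$ vertices if it is absolutely homogeneous, and one might expect the same bound for all absolutely homogeneous objects. Theorem~\ref{thm:large} shows that it fails: the size $2^{2^{\m}}$ can occur. We do not determine the best general bound.

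Sections~\ref{sec:cat} and \ref{sec:embed} contain the first two results. Section~\ref{sec:words} treats the size of graphs, Section~\ref{sec:large} gives the large example, and Section~\ref{sec:fin} collects open questions.

\subsection{Notation and terminology}
We write $|A|$ for the cardinality of a set $A$. As usual, $\beth_0(\nu)=\nu$, $\beth_{\gamma+1}(\nu)=2^{\beth_\gamma(\nu)}$, suprema are taken at limit ordinals, and $\beth_\gamma=\beth_\gamma(\aleph_0)$.

\begin{thm}[Erd\H{o}s--Rado \cite{e-r}]\label{thm:er}
Let $\nu$ be infinite and $n<\omega$. If the $(n+1)$-point subsets of a set of size greater than $\beth_n(\nu)$ are painted $\nu$ colors, then some subset of size $\nu^+$ has all its $(n+1)$-point subsets of one color.
\end{thm}

In a \emph{cardinal category} \cite[Definition~9.2]{nie} all arrows are monomorphisms, the arrows between two objects form a set, and direct systems have limits. Each object $X$ has a cardinal \emph{size} $|X|$, invariant under isomorphism. We call objects of finite size \emph{finite}. The following axioms hold.
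\begin{itemize}
\item[(Lim)] An object of infinite size $\lambda$ is the limit of a direct system of at most $\lambda$ finite objects.
\item[(Size)] The limit of a direct system of $\lambda\geq\aleph_0$ finite objects has size at most $\lambda$.
\item[(Dir)] Any two arrows from finite objects into $X$ factor through a single arrow from a finite object into $X$.
\item[(Emb)] A finite object that has an arrow into the limit of a direct system has an arrow into some object of the system.
\end{itemize}
Two further smallness axioms are used here only through Theorem~\ref{thm:nie}.

An object $X$ is \emph{absolutely homogeneous} (AB-HO) if for any arrows $u,v\colon A\to X$ there is $\phi\in\Aut(X)$ with $v=\phi\circ u$. The class of finite objects having an arrow into $X$ is denoted by $\Fin(X)$, and is called a \emph{skeleton} when $X$ is AB-HO. A \emph{finitary structure} is a class $\F$ of finite objects such that $\Fin(A)\subset\F$ for all $A\in\F$. It is \emph{proper} if it has only a set of isomorphism types. We write $\gen{\F}$ for the class of all $X$ with $\Fin(X)\subset\F$. By (Lim) and (Emb), these are the limits of direct systems in $\F$. The \emph{size boundedness principle} \SBP\ says that the sizes of the members of $\gen{\F}$ are bounded.

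A \emph{span} is a pair of arrows $u\colon A\to B$, $v\colon A\to C$. Its \emph{amalgam} is an object $D$ with arrows $p\colon B\to D$, $q\colon C\to D$ such that $p\circ u=q\circ v$. A class has the \emph{joint embedding property} \JEP\ if any two members have arrows into a third. A \emph{skeletoid} is a proper finitary structure with \SBP\ and \JEP\ in which every span has an amalgam.

The basic cardinal category consists of the non-empty structures in a relational signature, with embeddings as arrows and cardinality as size. A \emph{GEC} (graph with edge-coloring) is a set $V$ with a symmetric function $\kappa$ assigning a color to each pair of distinct points. We regard it as a binary relational structure. The set of colors used is its \emph{palette}. A class of GEC's satisfies \MBP\ if for each color the monochromatic members of that color have boundedly (and finitely) many points.

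\begin{thm}[Niemiec {\cite[Theorems 9.11, 9.13, 3.8, 4.5]{nie}}]\label{thm:nie}\leavevmode
\begin{enumerate}[\upshape(A)]
\item If $X$ is AB-HO, then each member of $\gen{\Fin(X)}$ has an arrow into $X$.
\item A non-empty class $\F$ is a skeleton iff it is a skeletoid, $\gen{\F}$ has \JEP, and every span in $\gen{\F}$ has an amalgam in $\gen{\F}$.
\item The skeleton of an AB-HO GEC satisfies \MBP. If its palette has infinite size $\alpha$, the GEC has at most $2^\alpha$ vertices.
\item The well-ordered subsets of a linearly ordered set, with the coloring $\Delta(u,v)=\min(u\mathbin{\triangle}v)$, form an AB-HO GEC.
\end{enumerate}
\end{thm}

\section{Skeletons in cardinal categories}\label{sec:cat}

Throughout this section $\F$ is a non-empty proper finitary structure in a cardinal category, and $\F_0\subset\F$ contains exactly one object of each isomorphism type. The \emph{weight} of $\F$ is the least infinite cardinal $\m$ such that there are at most $\m$ arrows between members of $\F_0$.

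\begin{dfn}\label{def:spread}
Consider the category whose objects are the finite chains $\mathbf{1},\mathbf{2},\ldots$ and whose arrows are the strictly increasing maps. A \emph{spread} is a functor $E$ from this category into $\F_0$. It is \emph{trivial} if it sends the two arrows $\mathbf{1}\to\mathbf{2}$ to the same arrow. We say that $\F$ satisfies the \emph{indiscernible boundedness principle} \IBP\ if all its spreads are trivial.

An \emph{$n$-spread} ($n\geq0$) is defined in the same way on the chains with at most $n$ points, and is required to be non-trivial when $n\geq2$. The $n$-spreads, ordered by extension, form a tree with at most $\m$ nodes. \IBP\ says that this tree has no infinite branch. In that case each node $t$ has a rank $r(t)=\sup\{r(t')+1\colon t'\text{ properly extends }t\}$. The rank $\rho$ of the root is the \emph{depth} of $\F$, and we put
\[\lambda(\F)=\beth_{\omega\cdot(\rho+1)}(\m).\]
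Since $\rho<\m^+$, we have $\lambda(\F)<\beth_{\m^+}$.
\end{dfn}

\begin{exm}\label{exm:ind}
A sequence of distinct points of a relational structure is \emph{indiscernible} if any two of its increasing tuples of equal length satisfy the same atomic formulas. For relational structures, \IBP\ fails iff some member of $\gen{\F}$ contains an infinite indiscernible sequence. Indeed, the initial segments of such a sequence give a non-trivial spread. Conversely, let $a\in E(\mathbf{1})$ have two different images in $E(\mathbf{2})$. Then its $n$ images in $E(\mathbf{n})$ form indiscernible sequences that extend one another as $n$ grows. Thus for GEC's \IBP\ is just \MBP. For directed GEC's it is the conjunction of the principles \MBP\ and (OBP) of \cite[Section~7]{nie}.
\end{exm}

\begin{dfn}
For a non-empty set $I$ let $[I]$ be the set of its non-empty finite subsets, ordered by inclusion. An \emph{$I$-diagram} is a direct system in $\F$ indexed by $[I]$. Arrows between $I$-diagrams are natural transformations. For an infinite cardinal $\lambda$, we say $\F$ has the \emph{diagram amalgamation property} \DAP{\lambda} if every span of $\lambda$-diagrams has an amalgam that is a $\lambda$-diagram.
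\end{dfn}

Neither definition mentions an infinite object or a limit. Here is the intrinsic form of the skeleton theorem.

\begin{thm}\label{thm:main}
For a non-empty proper finitary structure $\F$ of weight $\m$ in a cardinal category, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\F$ is a skeleton;
\item $\F$ satisfies \JEP, \IBP\ and \DAP{\lambda} for all infinite $\lambda<\beth_{\m^+}$;
\item $\F$ satisfies \JEP, \IBP\ and \DAP{\lambda(\F)}.
\end{enumerate}
In this case the AB-HO object with skeleton $\F$ has size at most $\lambda(\F)$.
\end{thm}

In particular, being a skeleton depends only on $\F$ as an abstract category. The proof needs three lemmas. By a \emph{presentation} of $X\in\gen{\F}$ we mean the set of arrows of a limit cocone with vertex $X$ over a direct system in $\F$. By (Lim), $X$ has a presentation with at most $|X|+\aleph_0$ arrows (for finite $X$ take the identity).

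\begin{lem}\label{lem:approx}
Let $X\in\gen{\F}$. For each $s\in[I]$ let $P_s$ be a non-empty finite set of arrows from members of $\F$ into $X$.
\begin{enumerate}[\upshape(a)]
\item There are an $I$-diagram $(W_s)$ in $\F_0$ and a cocone $e_s\colon W_s\to X$ such that every member of $P_s$ factors through $e_s$. If $s$ is a singleton and $P_s=\{a\}$, where the domain of $a$ is in $\F_0$, we may take $e_s=a$.
\item If $\bigcup_sP_s$ contains a presentation of $X$, then $(e_s)$ is a limit cocone.
\end{enumerate}
\end{lem}
\begin{proof}
(a): By induction on $|s|$, use (Dir) to choose $e_s$ so that all members of $P_s$ and all $e_t$ with $t\subsetneq s$ factor through it. As $e_s$ is a monomorphism, the resulting arrows $W_t\to W_s$ are unique. Hence they form a direct system.

(b): Let $Y$ be the limit of the diagram and $u\colon Y\to X$ the induced arrow. The arrows of the presentation factor through $u$, and the factors form a cocone because $u$ is a monomorphism. So there is $v\colon X\to Y$ with $u\circ v=\id_X$. Cancelling $u$ in $u\circ v\circ u=u$ gives $v\circ u=\id_Y$.
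\end{proof}

The next lemma answers (Prb8). It assumes no amalgamation. The induction on rank in its proof is a form of Morley's argument; compare the size estimate for coloring classes in \cite[Section~2]{k-l}.

\begin{lem}\label{lem:bounded}
\IBP\ and \SBP\ are equivalent. If they hold, then $|X|\leq\lambda(\F)$ for all $X\in\gen{\F}$.
\end{lem}
\begin{proof}
Assume \SBP. By (Lim), the members of $\gen{\F}$ are limits of direct systems in $\F_0$ of bounded size, so they have only a set of isomorphism types. Suppose $E$ is a non-trivial spread. For any cardinal $\theta$, the increasing enumerations of the sets $s\in[\theta]$ turn $E$ into a $\theta$-diagram. Its limit $X_\theta$ belongs to $\gen{\F}$. The $\theta$ limit arrows $E(\mathbf{1})\to X_\theta$ indexed by singletons are distinct, since any two of them are the composites of the two arrows $E(\mathbf{1})\to E(\mathbf{2})$ with one monomorphism. As $\theta$ is arbitrary, this is a contradiction.

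Now assume \IBP. Fix $X\in\gen{\F}$ and $A\in\F_0$, and let $I$ be the set of all arrows $A\to X$. We first show that $|I|\leq\lambda(\F)$. We may assume $I$ is infinite and linearly ordered. Apply Lemma~\ref{lem:approx}(a) with $P_s=s$ and $e_{\{a\}}=a$. Let the \emph{color} of $s\in[I]$ be the restriction of the diagram to $[s]$, reindexed by the increasing bijection of $s$ onto $\{1,\ldots,|s|\}$. There are at most $\m$ colors.

Call an infinite set $Y\subset I$ \emph{$n$-uniform} if for each $1\leq k\leq n$ all its $k$-point subsets have the same color. Such a set determines an $n$-spread $t(Y,n)$ as follows. An increasing map $f\colon\mathbf{k}\to\mathbf{l}$ is sent to the arrow $W_{s'}\to W_s$, where $s$ is any $l$-point subset of $Y$ and $s'$ consists of its points whose positions lie in the image of $f$. Uniformity makes this independent of $s$, and therefore functorial. It is non-trivial for $n\geq2$, because the two arrows $A\to W_{\{a,b\}}$ composed with $e_{\{a,b\}}$ give $a$ and $b$. We claim that
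\begin{equation}\label{eqn:rank}
|Y|<\beth_{\omega\cdot(r+1)}(\m),\qquad\text{where }r=r(t(Y,n)).
\end{equation}
We use induction on $r$. Put $\nu=\beth_{\omega\cdot r}(\m)$. If \eqref{eqn:rank} fails, then $|Y|>\beth_n(\nu)$, and Theorem~\ref{thm:er} gives an $(n+1)$-uniform $Y'\subset Y$ with $|Y'|>\nu$. But $t(Y',n+1)$ extends $t(Y,n)$, so it has rank less than $r$, and the induction hypothesis gives $|Y'|<\nu$. This proves \eqref{eqn:rank}. For $Y=I$ and $n=0$ we get $|I|<\lambda(\F)$.

Consequently, the set $J$ of all arrows from members of $\F_0$ into $X$ has size at most $\lambda(\F)$. Lemma~\ref{lem:approx} with $P_s=s$ shows that $X$ is the limit of a $J$-diagram. By (Size), $|X|\leq\lambda(\F)$.
\end{proof}

\begin{lem}\label{lem:dap}
$\F$ has \DAP{\lambda} iff every span of members of $\gen{\F}$ of size at most $\lambda$ has an amalgam in $\gen{\F}$.
\end{lem}
\begin{proof}
Assume \DAP{\lambda} and let $u\colon A\to B$, $v\colon A\to C$ be such a span. Enumerate presentations of $A$ and $B$ as $(a_i)_{i<\lambda}$ and $(b_i)_{i<\lambda}$, allowing repetitions. Lemma~\ref{lem:approx} with $P_s=\{a_i\colon i\in s\}$ gives a limit cocone $e_s\colon A_s\to A$. With $P_s=\{b_i\colon i\in s\}\cup\{u\circ e_s\}$ it gives a limit cocone $e'_s\colon B_s\to B$ and arrows $u_s\colon A_s\to B_s$ such that $e'_s\circ u_s=u\circ e_s$. Since the $e'_s$ are monomorphisms, $(u_s)$ is a natural transformation, and its limit is $u$. Treat $v$ in the same way, amalgamate the resulting span of diagrams, and pass to the limit.

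Conversely, take a span of $\lambda$-diagrams $(A_s)\to(B_s)$, $(A_s)\to(C_s)$. By (Size), its limit is a span of objects of size at most $\lambda$, so it has an amalgam $D\in\gen{\F}$. Apply Lemma~\ref{lem:approx}(a) to $D$, with $P_s$ consisting of the arrows $B_s\to D$ and $C_s\to D$. Cancelling the monomorphisms $e_s$, we see that the factors $B_s\to W_s$ and $C_s\to W_s$ are natural in $s$ and agree on $A_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:nie}(B) and the last two lemmas, (i) implies (ii). Clearly (ii) implies (iii). Assume (iii). By Lemma~\ref{lem:bounded}, all members of $\gen{\F}$ have size at most $\lambda(\F)$. So, by Lemma~\ref{lem:dap}, every span in $\gen{\F}$ has an amalgam in $\gen{\F}$. By (Dir), a span in $\F$ then has an amalgam in $\F$.

It remains to check \JEP\ for $\gen{\F}$. Given $X,Y\in\gen{\F}$, choose arrows $A\to X$ and $B\to Y$ with $A,B\in\F$, and arrows from $A$ and $B$ into some $C\in\F$. Amalgamate $X$ with $C$ over $A$, and then the result with $Y$ over $B$. Now Theorem~\ref{thm:nie}(B) gives (i).
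\end{proof}

For GEC's it is enough to amalgamate objects of size $\m$ \cite[Proposition~3.23]{nie}, and (Prb10) asks whether this is true in general. In fact the bound in condition (ii) cannot be lowered at all.

\begin{pro}\label{pro:optimal}
For any infinite cardinals $\m$ and $\lambda<\beth_{\m^+}$ there is a skeletoid of relational structures, with exactly $\m$ isomorphism types and weight $\m$, that has \DAP{\lambda} and is not a skeleton.
\end{pro}
\begin{proof}
Choose an ordinal $\beta\geq\omega^2$ with $|\beta|=\m$ and $\beth_\beta\geq\lambda$. Given a coloring of some finite sets by ordinals, call a finite set \emph{monochromatic} if the colors of its painted subsets depend only on their sizes. Call the coloring \emph{descending} if within each monochromatic set these colors strictly decrease as the size grows. By \cite[Theorem~3.1(1)]{k-l}, applied to the tree of finite decreasing sequences in $\beta$, there is a set $Z$ of size $\beth_\beta$ with a descending coloring $d\colon[Z]\to\beta$. Put $d(\varnothing)=\beta$.

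Let $\K$ consist of the non-empty sets equipped with a descending coloring, by ordinals $\leq\beta$, of all their finite subsets with at least two points. We use one relation symbol for each size and color. Let $\F$ be the class of finite members of $\K$. Then $\gen{\F}=\K$, there are $\m$ isomorphism types in $\F$, and \IBP\ holds by Example~\ref{exm:ind}.

Let $B,C\in\K$ have size at most $\lambda$ and agree on $B\cap C$, which may be empty. Identify $B\cup C$ with a subset of $Z$ and order it linearly. If a finite set $S\subset B\cup C$ is contained in neither $B$ nor $C$, put $b=\max(S\setminus C)$ and $c=\max(S\setminus B)$, and give $S$ the color $d(S\setminus\{b,c\})$. Then $t\cup\{b,c\}$ has color $d(t)$ for every $t\subset S\setminus\{b,c\}$. So, if $S$ is monochromatic, then $S\setminus\{b,c\}$ is monochromatic for $d$, and the colors in $S$ decrease with size. Thus $B\cup C\in\K$. It follows that $\F$ is a skeletoid with \DAP{\lambda}.

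Suppose $\F=\Fin(X)$ with $X$ AB-HO. We use a repainting trick from \cite[Section~1.2]{k-l}. Take a three-point set $S\subset X$ whose pairs are not all of one color, and a point $x\in S$. Let $X'$ be $X$ with the color of $S$ changed. No monochromatic set contains $S$, so $X'\in\K$. By Theorem~\ref{thm:nie}(A), $X'$ embeds into $X$. Composing with an automorphism, we may assume that the embedding is the identity on $X\setminus\{x\}$. Then it fixes $x$ as well, so it does not preserve the color of $S$, a contradiction.
\end{proof}

\section{Embeddings into AB-HO structures}\label{sec:embed}

We now ask what remains of the skeleton theorem when amalgamation and \JEP\ are not assumed. If $\sigma\subset\sigma'$ are relational signatures, we regard a $\sigma$-structure as a $\sigma'$-structure in which the new relations are empty.

\begin{thm}\label{thm:embed}
For a non-empty finitary structure $\F$ of $\sigma$-structures, the following are equivalent:
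\begin{enumerate}[\upshape(i)]
\item $\F$ satisfies \IBP;
\item $\F$ is contained in a skeleton in some signature $\sigma'\supset\sigma$;
\item there is an AB-HO structure, in a signature obtained from $\sigma$ by adding ternary symbols, into which every member of $\gen{\F}$ embeds.
\end{enumerate}
\end{thm}

Clearly (iii) implies (ii), and (ii) implies (i) because \IBP\ passes to subclasses. Until the end of the proof we assume (i). By Lemma~\ref{lem:bounded} we may fix an infinite cardinal $\mu$ bounding the sizes in $\gen{\F}$.

We will adjoin the missing automorphisms freely, as in the construction of Higman, Neumann and Neumann \cite{hnn}. Each step creates new partial isomorphisms, and the difficulty is to make the process stop. For this we keep control of cliques and of two-point stabilizers. These devices appear, for other purposes, in \cite{h-o} and \cite{rst} respectively.

\begin{dfn}
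A \emph{stage} is a $\sigma$-structure $X$ with a reflexive symmetric relation, called \emph{adjacency}, and with an action of a group $G$ by automorphisms preserving adjacency, such that:
\begin{enumerate}[(St1)]
\item every \emph{clique} (non-empty set of pairwise adjacent points) belongs to $\gen{\F}$;
\item only the neutral element of $G$ fixes two non-adjacent points.
\end{enumerate}
A stage $(X',G')$ \emph{extends} $(X,G)$ if $X$ is a substructure of $X'$ (also with respect to adjacency), $G$ is a subgroup of $G'$, and the actions agree.
\end{dfn}

Both axioms can be checked on finite sets, so the union of a chain of stages is a stage.

\begin{lem}\label{lem:hnn}
Let $p\colon B\to C$ be an isomorphism between two cliques of a stage $(X,G)$. Then in some extension $(X',G')$ an element of $G'$ extends $p$.
\end{lem}
\begin{proof}
Let $G'$ be the free product of $G$ and an infinite cyclic group with generator $t$. Let $T$ be the graph whose vertices are the cosets $gG$, with one edge from $gG$ to $gtG$ for each $g\in G'$. This is the Bass--Serre tree of $G'$ \cite[Chapter~I]{ser}. The group $G'$ acts on $T$, and acts freely on its edges.

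Consider the pairs $[g,x]$ with $g\in G'$ and $x\in X$, where $[gh,x]=[g,hx]$ for $h\in G$. For each vertex $gG$ the pairs $[g,x]$ form a copy of $X$. Its structure and adjacency do not depend on the choice of $g$ in the coset. For each $g\in G'$ glue the copies at the ends of the corresponding edge by identifying
\[[gt,b]\quad\text{with}\quad[g,p(b)]\qquad(b\in B).\]
Let $X'$ be the quotient set. Left multiplication defines an action of $G'$ on $X'$.

Each edge carries one isomorphism between cliques of the copies at its ends. A sequence of identifications traces a walk in $T$, and crossing an edge there and back returns a point to itself. Since $T$ is a tree, the walk may be shortened to the unique path between its ends. This has three consequences:
\begin{itemize}
\item each copy maps injectively into $X'$;
\item for $x\in X'$, the vertices whose copies contain $x$ form a subtree $T_x$;
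\item a set lying in two different copies is a clique in both, and receives the same structure from both.
\end{itemize}
Define each relation on $X'$, including adjacency, as the union of the corresponding relations of the copies. Then every copy is a substructure of $X'$, and $G'$ acts by automorphisms. Identify $x\in X$ with $[1,x]$. For $b\in B$ we have $tb=[t,b]=[1,p(b)]$, so $t$ extends $p$.

If $S\subset X'$ is a finite clique, the subtrees $T_x$ ($x\in S$) meet pairwise. Finitely many pairwise intersecting subtrees of a tree have a common vertex. So $S$ lies in one copy and belongs to $\F$. This gives (St1).

Finally, let $g\in G'$ fix non-adjacent points $x,y$. Then $g$ preserves $T_x$ and $T_y$. If these subtrees are disjoint, $g$ fixes each edge of the shortest path between them, and so $g=1$. Otherwise they have exactly one common vertex $hG$, because $\{x,y\}$ is not a clique. Then $h^{-1}gh$ belongs to $G$ and fixes the non-adjacent points $h^{-1}x$ and $h^{-1}y$ of $X$. Again $g=1$, which proves (St2).
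\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $X_0$ be a disjoint union containing one copy of each member of $\gen{\F}$, up to isomorphism. Declare two points adjacent if they lie in the same summand, and let $G_0$ be trivial. This is a stage. Iterating Lemma~\ref{lem:hnn} and taking unions at limits, we obtain a chain of stages $(X_\xi,G_\xi)_{\xi<\mu^+}$ such that each isomorphism between cliques of $X_\xi$ extends to an element of $G_{\xi+1}$. Let $(X,G)$ be the union. By (St1), a clique of $X$ has at most $\mu$ points and hence lies in some $X_\xi$. Therefore
\begin{itemize}
\item[$(*)$] every isomorphism between cliques of $X$ extends to an element of $G$.
\end{itemize}

For each orbit of $G$ on the triples $(x,y,z)$ with $x,y$ non-adjacent, add a ternary symbol interpreted as that orbit. The new relations are $G$-invariant and empty on cliques. In particular, all members of $\gen{\F}$ embed into the expanded structure.

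Let $f$ be an isomorphism between two of its substructures. Points $x,y$ are non-adjacent iff $(x,y,x)$ satisfies one of the new relations, so $f$ preserves adjacency. If the domain of $f$ is a clique, apply $(*)$. Otherwise fix non-adjacent $x,y$ in the domain. For every $z$ in the domain some $g_z\in G$ sends $(x,y,z)$ to $(f(x),f(y),f(z))$. By (St2) all the $g_z$ are equal, and this element extends $f$.
\end{proof}

\begin{rem}
A class of GEC's with \MBP\ has depth at most $\omega+1$. Indeed, a $2$-spread yields a color $c$ such that any $n$-spread extending it contains $n$ points pairwise joined in color $c$. General skeletons have arbitrarily large depth. To see this, note that the class in the proof of Proposition~\ref{pro:optimal} has depth at least $\beta$, as its monochromatic members show, and that it lies in a skeleton by Theorem~\ref{thm:embed}. So \IBP\ cannot be replaced by a fixed bound on the depth, even in the presence of full amalgamation.
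\end{rem}

The next result shows that the word `ternary' in Theorem~\ref{thm:embed} cannot be changed to `binary'.

\begin{pro}\label{pro:half}
Let $X$ be an AB-HO structure whose relations have arity at most two, and let $\kappa(x,y)$ denote the isomorphism type of the ordered pair $(x,y)$. Then there are no distinct points $a_i,b_j$ $(i,j<\omega)$ and types $c\neq d$ such that $\kappa(a_i,b_j)=c$ for $i\leq j$ and $\kappa(a_i,b_j)=d$ for $i>j$.
\end{pro}
\begin{proof}
Suppose there are. Consider any family of conditions on an unknown point $x$, each of the form $\kappa(x,s)=e$ or $\kappa(s,x)=e$, with $s\in X$ and $e\in\{c,d\}$. If each finite subfamily has a solution, then so does the whole family. Indeed, the conditions describe a one-point extension of the set of parameters, and this extension belongs to $\gen{\Fin(X)}$. Embed it into $X$ by Theorem~\ref{thm:nie}(A), and move the parameters back by an automorphism.

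We now choose points $x_\xi$ and $y_\xi$, in this order, by recursion on all ordinals $\xi$, so that
\begin{align*}
\kappa(x_\xi,b_j)&=d\quad(j<\omega), & \kappa(x_\xi,y_\eta)&=c\quad(\eta<\xi),\\
\kappa(a_i,y_\xi)&=c\quad(i<\omega), & \kappa(x_\eta,y_\xi)&=d\quad(\eta\leq\xi).
\end{align*}
This is possible, since finitely many conditions on $x_\xi$ are satisfied by $a_i$ for large $i$, and finitely many conditions on $y_\xi$ by $b_j$ for large $j$. For $\eta<\xi$ we have $\kappa(x_\eta,y_\eta)=d$ and $\kappa(x_\xi,y_\eta)=c$. So the points $x_\xi$ are all distinct, which is absurd because $X$ is a set.
\end{proof}

\begin{exm}
On a set of distinct points $a_i,b_j$ $(i,j<\omega)$ let the distance between $a_i$ and $b_j$ be $1$ for $i\leq j$ and $2$ for $i>j$. Let all other non-zero distances be pairwise different numbers from $(1,2)$. This metric space has no equilateral triangle. By Theorem~\ref{thm:embed} it embeds into an AB-HO structure with binary and ternary relations. By Proposition~\ref{pro:half} it embeds into no AB-HO GEC, and in particular into no AB-HO metric space.
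\end{exm}

\section{The size of an AB-HO GEC}\label{sec:words}

In this section $(V,\kappa)$ is a non-empty AB-HO GEC with palette $Y$ and skeleton $\F$.

\begin{dfn}
A \emph{word} of length $\delta$ is a function $w$ from an ordinal $\delta\geq0$ into $Y$. Its \emph{subwords} are its subsequences. Let $C(w)$ be the GEC on $\{i\colon i\leq\delta\}$ in which the edge between $i<j$ has color $w(i)$. A word $w$ is \emph{admissible} if $C(u)\in\F$ for every finite subword $u$ of $w$. We write $W(\F)$ for the class of admissible words.
\end{dfn}

The finite sub-GEC's of $C(w)$ are, up to isomorphism, exactly the $C(u)$ with $u$ a finite subword of $w$. So $w$ is admissible iff $C(w)\in\gen{\F}$. The following formula answers (Prb3). Its proof uses the ramification tree of Erd\H{o}s and Rado \cite{e-r}. The new point is that in an AB-HO GEC this tree does not depend on any choices.

\begin{thm}\label{thm:words}
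$W(\F)$ is a set, and $|V|=|W(\F)|$.
\end{thm}
\begin{proof}
By recursion on the length $\delta$ of $w\in W(\F)$, choose a vertex $x_w$ such that
\begin{equation}\label{eqn:tree}
x_w\neq x_{w\rs i}\quad\text{and}\quad\kappa(x_{w\rs i},x_w)=w(i)\qquad(i<\delta).
\end{equation}
To see that this is possible, note that by the earlier choices $i\mapsto x_{w\rs i}$ embeds $C(w)\setminus\{\delta\}$ into $V$. By Theorem~\ref{thm:nie}(A) and absolute homogeneity, this embedding extends to $C(w)$. Let $x_w$ be the image of $\delta$.

The map $w\mapsto x_w$ is one-to-one. If $u$ is a proper initial segment of $w$, then $x_u\neq x_w$ by \eqref{eqn:tree}. If $u$ and $w$ first differ at $i$, then $x_u$ and $x_w$ are joined to $x_{w\rs i}$ by edges of different colors. In particular, $W(\F)$ is a set.

To prove surjectivity, fix $x\in V$ and define $w(i)=\kappa(x_{w\rs i},x)$ recursively, for as long as $x_{w\rs i}\neq x$. Each word $w\rs\delta$ obtained in this way is admissible, because the points $x_{w\rs i}$ ($i<\delta$) followed by $x$ form a copy of $C(w\rs\delta)$. As $W(\F)$ is a set, the recursion stops, and then $x=x_w$.
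\end{proof}

\begin{cor}\label{cor:dich}
Let $\alpha=|Y|$ be infinite. Suppose that $\alpha^{<\alpha}=\alpha$, or that $\alpha$ is a singular strong limit cardinal of countable cofinality. Then $|V|$ equals $\alpha$ or $2^\alpha$.
\end{cor}
\begin{proof}
One-letter words are admissible, so $\alpha\leq|V|\leq2^\alpha$ by Theorem~\ref{thm:nie}(C). By \MBP, a letter occurs only finitely often in an admissible word. Hence an admissible word of length at least $\alpha$ has $\alpha$ different letters and $2^\alpha$ different subwords, all admissible. We may therefore assume that all admissible words are shorter than $\alpha$. Then $|V|\leq\alpha^{<\alpha}$, which settles the first case.

In the second case suppose $|W(\F)|>\alpha$. Partition $Y$ into sets $Y_n$ ($n<\omega$) of size less than $\alpha$. There are only $\alpha$ pairs $(\delta,h)$ with $\delta<\alpha$ and $h\colon\delta\to\omega$. So for one such pair the set $K$ of admissible words $w$ of length $\delta$ with $w(i)\in Y_{h(i)}$ for all $i$ has more than $\alpha$ elements. Form a tree of height $\omega$ whose $n$th level consists of the restrictions of members of $K$ to $\{i\colon h(i)\leq n\}$. Its levels have size less than $\alpha$. Since admissibility depends only on finite subwords, its branches correspond exactly to the members of $K$.

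We finish with a perfect set argument, as in Stone \cite{sto}. Call a node \emph{rich} if more than $\alpha$ branches pass through it. Rich nodes exist, and at most $\alpha$ branches contain a node that is not rich. Let $t$ be rich and $\nu<\alpha$. Then some level has more than $\nu$ rich nodes above $t$, since otherwise at most $\nu^{\aleph_0}+\alpha=\alpha$ branches would pass through $t$. Apply this repeatedly, with cardinals $\nu_0<\nu_1<\ldots$ converging to $\alpha$. We obtain $\prod_n\nu_n=\alpha^{\aleph_0}=2^\alpha$ branches.
\end{proof}

Thus an AB-HO GEC with countably infinite palette is countable or has size $\cc=2^{\aleph_0}$. Likewise, if $\cc^{<\cc}=\cc$, then an AB-HO metric space has at most $\cc$ or exactly $2^{\cc}$ points. Problem (Prb2) asks whether statement (i) below is provable in ZFC. It is not, unless ZFC is inconsistent: it holds only when it is vacuous.

\begin{thm}\label{thm:gch}
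The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item for all infinite cardinals $\alpha<\beta<2^\alpha$ there is an AB-HO GEC with $\alpha$ colors and $\beta$ vertices;
\item the generalised continuum hypothesis.
\end{enumerate}
\end{thm}
\begin{proof}
Under (ii) there are no such $\alpha$ and $\beta$. If (ii) fails, let $\alpha$ be the least infinite cardinal with $2^\alpha>\alpha^+$. If $\alpha$ is regular, then $\alpha^{<\alpha}=\alpha$ by minimality. If $\alpha$ is singular, then it is a strong limit. By Silver's theorem \cite{sil}, GCH cannot first fail at a singular cardinal of uncountable cofinality, so $\cf\alpha=\aleph_0$. In both cases Corollary~\ref{cor:dich} shows that (i) fails for $\beta=\alpha^+$.
\end{proof}

\section{Large AB-HO structures}\label{sec:large}

The words of the previous section are shorter than $|Y|^+$, which explains the bound $2^{|Y|}$ for graphs. With relations of higher arity this bound breaks down.

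\begin{thm}\label{thm:large}
Let $\m$ be a singular strong limit cardinal of uncountable cofinality, for example $\beth_{\omega_1}$. There is an AB-HO relational structure whose skeleton has weight at most $\m$ and whose size is greater than $2^{\m}$. If $2^{\m}$ is regular, its size is $2^{2^{\m}}$.
\end{thm}

Fix such an $\m$, and put $\delta=\cf\m$ and $\lambda=\cf(2^{\m})$. By K\"{o}nig's theorem, $\lambda>\m$. We use the following result from pcf theory. It combines the equality $\operatorname{pp}(\m)=^+2^{\m}$ with the `no holes' theorem; see \cite[Chapters II and VIII]{sh2} and \cite[Sections 0 and 1]{sh3}.

\begin{thm}[Shelah]\label{thm:pcf}
Every regular cardinal $\theta$ with $\m<\theta\leq2^{\m}$ is the cofinality of an ultraproduct $\prod_{i<\delta}\lambda_i/U$, for some regular cardinals $\lambda_i<\m$ and some ultrafilter $U$ on $\delta$.
\end{thm}

Fix such $\lambda_i$ and $U$ for $\theta=\lambda$. It is convenient to work with groups in place of structures.

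\begin{dfn}
Let $G$ be a group of permutations of a set $X$. A map from a subset of $X$ into $X$ is \emph{$G$-local} if each of its finite restrictions extends to an element of $G$. The action is \emph{absolute} if every $G$-local map extends to an element of $G$.
\end{dfn}

Take the orbits of $G$ on finite tuples as relations on $X$. The partial isomorphisms of this structure are the $G$-local maps. So it is AB-HO if the action is absolute, and its skeleton then has weight at most $\m$ if there are at most $\m$ orbits.

We will first build such an action on a linearly ordered set containing a well-ordered subset of type $\lambda$, and then use the points of this set as colors. The building block is a cover of a highly homogeneous order by an action in which two points determine a group element.

\begin{lem}\label{lem:cover}
For every infinite $\nu<\m$ there are a linearly ordered set $D$, a group $\Gamma$ acting on a set $\Phi$, an epimorphism $\pi\colon\Gamma\to\Aut(D)$ and a map $p\colon\Phi\to D$, such that $|\Phi|<\m$ and:
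\begin{enumerate}[\upshape(C1)]
\item $D$ contains a copy of $\nu$, and every order isomorphism between subsets of $D$ of size at most $\nu$ extends to an automorphism;
\item $p(\gamma x)=\pi(\gamma)p(x)$, and every fiber of $p$ has at least $\nu$ points;
\item if $h\in\Aut(D)$ and $hp(x)=p(y)$, then $\gamma x=y$ for some $\gamma$ with $\pi(\gamma)=h$;
\item only the neutral element of $\Gamma$ fixes two distinct points of $\Phi$;
\item $\Gamma$ preserves a linear order on $\Phi$.
\end{enumerate}
\end{lem}
\begin{proof}
A dense linear order without endpoints that contains $\nu$ and has size $\nu$ has a strongly $\nu^+$-homogeneous elementary extension $D$ of size at most $2^\nu$ (see \cite[Chapter~10]{hod}). By quantifier elimination, $D$ satisfies (C1). In particular, $H=\Aut(D)$ is transitive. Fix $d\in D$ and let $H_d$ be its stabilizer.

Let $\Gamma$ be the free group on the disjoint union of the sets $H_d$ and $H\times\nu$. Define $\pi$ on the generators by the inclusion and the projection into $H$. Let $\Lambda$ be the free factor generated by the first set, so that $\pi(\Lambda)=H_d$. Put $\Phi=\Gamma/\Lambda$ and $p(\gamma\Lambda)=\pi(\gamma)d$. As $\m$ is a strong limit, $|\Phi|<\m$.

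The generators $(\id,\xi)$ give $\nu$ different points over $d$, and (C2) follows by transitivity. In (C3) write $x=a\Lambda$ and $y=b\Lambda$. Then $\pi(b)^{-1}h\pi(a)$ fixes $d$, so it equals $\pi(l)$ for some $l\in\Lambda$, and $\gamma=bla^{-1}$ works. Property (C4) holds because a free factor satisfies $\Lambda\cap\gamma\Lambda\gamma^{-1}=\{1\}$ for $\gamma\notin\Lambda$.

For (C5), let $N$ be the kernel of a retraction of $\Gamma$ onto $\Lambda$. Each left coset of $\Lambda$ contains exactly one element of $N$. Under the resulting identification of $\Phi$ with $N$, an element $nl$ with $n\in N$ and $l\in\Lambda$ acts by $x\mapsto nlxl^{-1}$. A free group has a linear order invariant under left and right multiplication, and its restriction to $N$ is as required.
\end{proof}

\begin{lem}\label{lem:order}
There are a linearly ordered set $L$ of size $2^{\m}$ and a group $G_0$ of its automorphisms such that the action is absolute, has at most $\m$ orbits on finite tuples, and $L$ has at least $(2^{\m})^\lambda$ well-ordered subsets.
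\end{lem}
\begin{proof}
By recursion on $i<\delta$ choose infinite cardinals $\nu_i<\m$, increasing to $\m$, together with $D_i,\Gamma_i,\Phi_i,\pi_i,p_i$ given by Lemma~\ref{lem:cover} for $\nu_i$, so that
\[\nu_i\geq\lambda_i\quad\text{and}\quad\nu_i\geq|S_i|,\qquad\text{where }S_i=\prod_{j<i}\Phi_j.\]
This is possible since $\m$ is a strong limit of cofinality $\delta$. Put $L=\prod_{i<\delta}\Phi_i$. Note that $|L|=\prod_i\nu_i=\m^\delta=2^{\m}$. Let $G_0$ consist of all maps $g\colon L\to L$ of the form
\begin{equation}\label{eqn:group}
g(x)_i=\gamma_{x\rs i}\,x_i\qquad(i<\delta),
\end{equation}
where $\gamma_s\in\Gamma_i$ for $s\in S_i$, and $h_i=\pi_i(\gamma_s)$ depends only on $i$. Such a map is inverted by recursion on $i$, and inverses and composites again have this form. So $G_0$ is a group.

\emph{The action is absolute.} Let $f\colon A\to L$ be $G_0$-local. Fix $i<\delta$, and for $s\in S_i$ put $A_s=\{x\in A\colon x\rs i=s\}$. We must find $h_i$ and elements $\gamma_s\in\pi_i^{-1}(h_i)$ with $\gamma_sx_i=f(x)_i$ for all $x\in A_s$. If $A_s$ is empty, any element of $\pi_i^{-1}(h_i)$ will do. Observe that, by locality, $f(x)_i$ depends only on $x\rs(i+1)$. We distinguish two cases.

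First suppose there are $u,v\in A$ with $u\rs i=v\rs i$ and $u_i\neq v_i$. By locality and (C4), exactly one $\gamma\in\Gamma_i$ sends $(u_i,v_i)$ to $(f(u)_i,f(v)_i)$. Put $h_i=\pi_i(\gamma)$. For a finite $B\subset A_s$, locality applied to $B\cup\{u,v\}$ gives $\gamma_B\in\pi_i^{-1}(h_i)$ with $\gamma_Bx_i=f(x)_i$ for $x\in B$. If all points of $A_s$ have the same $i$th coordinate, take $\gamma_s=\gamma_B$ for a singleton $B$. Otherwise fix two points of $A_s$ with different $i$th coordinates. By (C4), $\gamma_B$ is the same for all $B$ containing them, and we take this element as $\gamma_s$.

Now suppose there are no such $u,v$. Then $\{x_i\colon x\in A\}$ has at most $|S_i|\leq\nu_i$ elements. By locality, $p_i(x_i)\mapsto p_i(f(x)_i)$ is a well defined order isomorphism between subsets of $D_i$. Extend it to $h_i$ by (C1), and choose the $\gamma_s$ by (C3).

\emph{There are at most $\m$ orbits.} It is enough to consider tuples $(x^1,\ldots,x^n)$ of distinct points. Choose $k<\delta$ such that their restrictions to $k$ are distinct. Record $k$, these restrictions, and, for every $i\geq k$, the order and equality relations among $p_i(x^1_i),\ldots,p_i(x^n_i)$. There are at most $\m\cdot2^\delta=\m$ possible records. Suppose $(y^1,\ldots,y^n)$ has the same record. Take $\gamma_s=1$ at all levels below $k$. For $i\geq k$, use (C1) to find $h_i$ sending each $p_i(x^j_i)$ to $p_i(y^j_i)$. Since the sequences $x^j\rs i$ are distinct, (C3) lets us choose the $\gamma_s\in\pi_i^{-1}(h_i)$ with $\gamma_{x^j\rs i}\,x^j_i=y^j_i$ for all $j$. So the two tuples lie in one orbit.

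\emph{The order.} Send $x\in L$ to the class of $(p_i(x_i))_{i<\delta}$ in the ultraproduct $\prod_iD_i/U$. Compare points with different images by their images. Compare points with the same image lexicographically, using the orders from (C5). This is a linear order. A map of the form \eqref{eqn:group} preserves the first comparison, because $p_i(g(x)_i)=h_ip_i(x_i)$. It preserves the second, because the same $\gamma_s$ is applied to both points at the first coordinate where they differ.

Each $D_i$ contains a copy of $\lambda_i$. So there are $f_\xi\in\prod_iD_i$ ($\xi<\lambda$) that increase strictly modulo $U$. By (C2), each of the sets
\[Q_\xi=\{x\in L\colon p_i(x_i)=f_\xi(i)\text{ for all }i<\delta\}\]
has $\prod_i\nu_i=2^{\m}$ points. Choosing one point from every $Q_\xi$ gives a well-ordered subset of $L$, and different choices give different subsets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
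Take $L$ and $G_0$ from Lemma~\ref{lem:order}. Let $(P,\Delta)$ be the AB-HO GEC of well-ordered subsets of $L$ from Theorem~\ref{thm:nie}(D), and let $X$ be the disjoint union of $L$ and $P$. Let $G$ be the group of permutations $g$ of $X$ that preserve $L$ and $P$, act on $L$ as an element of $G_0$, and satisfy
\[\Delta(gu,gv)=g\Delta(u,v)\qquad(u,v\in P,\ u\neq v).\]
Every $g_0\in G_0$ extends to $\hat g_0\in G$ by taking images of sets. Every automorphism of the GEC $(P,\Delta)$, extended by the identity on $L$, also belongs to $G$.

Let $f\colon A\to X$ be a one-to-one map sending $A\cap L$ into $L$ and $A\cap P$ into $P$. Suppose that some $g_0\in G_0$ satisfies
\begin{equation}\label{eqn:shadow}
g_0(x)=f(x),\qquad g_0(\Delta(u,v))=\Delta(f(u),f(v))
\end{equation}
for all $x\in A\cap L$ and all distinct $u,v\in A\cap P$. Then $\hat g_0^{-1}\circ f$ is the identity on $A\cap L$ and preserves the colors on $A\cap P$. As $(P,\Delta)$ is AB-HO, $f$ extends to an element of $G$.

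If $f$ is $G$-local, any finitely many of the equations \eqref{eqn:shadow} have a solution in $G_0$. So these equations describe a well defined $G_0$-local map, and by Lemma~\ref{lem:order} they have a common solution. Hence the action of $G$ is absolute.

The same criterion shows that the $G$-orbit of a finite tuple of distinct points is determined by two things: which entries lie in $L$, and the $G_0$-orbit of the finite tuple formed by these entries and the values of $\Delta$ on pairs of the others. So $G$ has at most $\m$ orbits on finite tuples.

Finally, $(2^{\m})^\lambda\leq|X|\leq2^{2^{\m}}$. As $\lambda=\cf(2^{\m})$, K\"{o}nig's theorem gives $|X|>2^{\m}$. If $2^{\m}$ is regular, the two bounds coincide.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:fin}

Theorem~\ref{thm:main} bounds the size of an AB-HO object by a cardinal below $\beth_{\m^+}$, where $\m$ is the weight of its skeleton. This bound is optimal for testing amalgamation, but we have not shown it to be optimal for size. Also, Theorem~\ref{thm:embed} has no exact counterpart within graphs. We leave the following questions open.
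\begin{enumerate}[(Q1)]
\item Can an AB-HO object whose skeleton has weight $\m$ have size greater than $2^{2^{\m}}$?
\item Does Theorem~\ref{thm:large} have an analogue for $\m=\aleph_0$?
\item Which GEC's embed into AB-HO GEC's? By Proposition~\ref{pro:half}, \MBP\ is not sufficient.
\end{enumerate}

\end{document}
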